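\documentclass[12pt,leqno]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheoremstyle{stmt}{}{}{\itshape}{}{\bfseries}{}{ }{\thmnumber{\textup{\mdseries(#2)}}\thmname{ #1.}\thmnote{ \textup{\mdseries(#3)}}}
\newtheoremstyle{text}{}{}{\upshape}{}{\bfseries}{}{ }{\thmnumber{\textup{\mdseries(#2)}}\thmname{ #1.}}
\newtheoremstyle{bare}{}{}{\itshape}{}{}{}{ }{\thmnumber{\textup{(#2)}}}
\newtheoremstyle{plainbare}{}{}{\upshape}{}{}{}{ }{\thmnumber{\textup{(#2)}}}
\numberwithin{equation}{section}
\theoremstyle{stmt}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{text}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exam}[equation]{Example}
\theoremstyle{bare}
\newtheorem{note}[equation]{}
\theoremstyle{plainbare}
\newtheorem{conv}[equation]{}

\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\tr}{\mathsf{T}}

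\title{Descendents and the isoperimetric problem\\ in Grassmann and Johnson graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the edge-isoperimetric problem for Grassmann graphs, the $q$-analogue of a problem of Kleitman and West, by means of \emph{descendents}, the subsets whose width and dual width add up to the diameter.
We show that for every prime power $q$ and all $n\geqslant 2d$, the descendents of $J_q(n,d)$ are exactly the subsets of their size which span the most edges.
In fact they maximize the number of pairs at distance at most $r$ for all $r$ at once, as well as the spectral radius of the induced subgraph.
For subsets of arbitrary size we obtain a bound which is always within a factor $3$ of the truth.
The inequalities and the characterization of equality also hold for the twisted Grassmann graphs, and for the Johnson graphs $J(n,d)$ with $n\geqslant d^2$.
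\end{abstract}

\section{Introduction}

A classical theorem of Harper \cite{Harper1964} implies that no set of $2^w$ vertices of the $d$-cube spans more edges than a $w$-dimensional subcube.
In a general $Q$-polynomial distance-regular graph with diameter $d$, the part of the subcubes is played by the subsets whose \emph{width} $w$ and \emph{dual width} $w^*$ satisfy $w+w^*=d$.
These were introduced by Brouwer, Godsil, Koolen and Martin \cite{BGKM2003}, and Tanaka \cite{Tanaka2011} called them \emph{descendents}.
The guiding idea of \cite{Tanaka2011} is that a descendent is a smaller graph of the same kind, each of whose eigenspaces is tied to only $w^*+1$ consecutive eigenspaces of the ambient graph.
Isoperimetry is not considered there.
In this paper we apply that idea to a whole chain of descendents, and prove the counterpart of Harper's result for Grassmann graphs.
Formal definitions are given in \S \ref{sec: graphs}.

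Which subsets of a given size span the most edges?
For the Johnson graph $J(n,d)$ this is the problem of Kleitman and West.
Ahlswede and Katona \cite{AK1978} solved it for $d=2$, Harper \cite{Harper1991} treated a continuous version, and Ahlswede and Cai \cite{AC1999} disproved Kleitman's conjectured answer.
One may also count the pairs at distance at most $r$ in place of the edges.
For $r=d-1$ this is Ahlswede's problem on disjoint pairs \cite{Ahlswede1980}.
Das, Gan and Sudakov \cite{DGS2016} solved the problem for general $r$ when $n$ is large and the size is at most a bounded multiple of the Erd\H{o}s--Ko--Rado bound for that $r$.

Less is known for the Grassmann graph $J_q(n,d)$.
Khot, Minzer and Safra \cite{KMS2023} showed that a set with poor expansion must be dense in some sub-Grassmannian, but their theorem does not identify the optimal sets.
The eigenvalue bound is attained precisely by the Cameron--Liebler sets, and it has recently been used to study the isoperimetric number \cite[\S 5.5]{Abiad2026}.
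Among the descendents, it handles those with $w=d-1$, while those with $w=1$ are cliques.
To our knowledge, it has been open whether the descendents with $1<w<d-1$ are optimal.

We show that they are, for all $q$ and all $n\geqslant 2d$.
Let $N_w$ be the size of a descendent with width $w$, and let $b_r(w)$ be the size of a ball of radius $r$ inside it.
Let $L_r$ be the piecewise linear function whose graph joins the points $(N_w,b_r(w))$, $0\leqslant w\leqslant d$.
Our main result is that \emph{every} nonempty subset $S$ satisfies
\begin{equation}\label{intro}
	|\{(x,y)\in S\times S:\partial(x,y)\leqslant r\}|\leqslant |S|\,L_r(|S|) \quad (1\leqslant r\leqslant d-1).
\end{equation}
If $|S|=N_w$ and $r\leqslant w$, then equality holds only for the descendents.
The case $r=1$ is the edge-isoperimetric inequality.
The case $r=w$ contains the Erd\H{o}s--Ko--Rado theorem for vector spaces \cite{FW1986,Tanaka2006}, together with a supersaturation bound.
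We do not find the exact maximum for every size; see the end of \S \ref{sec: optimal subsets} for what remains.

The proof uses certain matrices $D_u$, which are built from the inner distributions that Steiner systems would have if they existed.
These matrices are not new.
They are the ones used in the proofs of the Erd\H{o}s--Ko--Rado theorem by Wilson \cite{Wilson1984} and by Frankl and Wilson \cite{FW1986}; for the link with Steiner systems see \cite{Schrijver1981,GG2019,Tanaka2012}.
Tokushige \cite{Tokushige2013} bounded their eigenvalues from both sides.
The feasibility of such formal distributions in Delsarte's linear program is studied in \cite{SW2025}.
We give short proofs of the properties we need.
What is new is that the adjacency matrix of the relation $\partial>r$ is a \emph{nonnegative} combination of the matrices $D_u-I$, and that one descendent minimizes all of their quadratic forms simultaneously.
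It does so for $u\geqslant w$ because its width is small, and for $u\leqslant w$ because its dual width is small.
The outcome may be compared with the universal optimality of codes in the sense of Cohn and Zhao \cite{CZ2014}, with clustering in place of repulsion.

The paper is arranged as follows.
\S \ref{sec: graphs} fixes notation and recalls what is known about descendents.
In \S \ref{sec: restriction} we compute how eigenvalues change on passing to a descendent with dual width one (Proposition \eqref{restriction}).
In \S \ref{sec: Steiner} we construct the $D_u$, and use this rule to bound their eigenvalues and to obtain the decomposition just mentioned (Theorem \eqref{decomposition}).
\S \ref{sec: inequalities} contains the main results: a two-set form of \eqref{intro} with its cases of equality (Theorem \eqref{main}), and a version for the spectral radius (Theorem \eqref{spectral}).
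\S \ref{sec: optimal subsets} describes the optimal subsets family by family, and shows that \eqref{intro} is sharp within a factor $3$ at every size in Grassmann and Johnson graphs.

\section{Grassmann and Johnson graphs}\label{sec: graphs}

The following assumptions are in force throughout.

\begin{conv}\label{convention}
$d$ and $m$ are integers with $m\geqslant d\geqslant 3$, and $n=m+d$.
Either $q$ is a prime power, or $q=1$ and $n\geqslant d^2$.
\end{conv}

We write $\gauss{a}{b}$ for the $q$-binomial coefficient and put $[a]=\gauss{a}{1}$.
When $q=1$, a ``subspace'' is a subset of a finite set, its dimension is its cardinality, and sums and quotients are unions and differences.

For $0\leqslant e\leqslant d$, let $\Gamma^e=J_q(m+e,e)$.
Its vertices are the $e$-dimensional subspaces of a space of dimension $m+e$, and its distance is $\partial(x,y)=e-\dim(x\cap y)$.
Thus $\Gamma^d$ is the Grassmann graph $J_q(n,d)$ if $q>1$, and the Johnson graph $J(n,d)$ if $q=1$.
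The graph $\Gamma^e$ is distance-regular with diameter $e$.
It has $N_e$ vertices, of which $\gauss{e}{i}\kappa_i$ are at distance $i$ from a given one, where
\begin{equation}\label{sizes}
	N_e=\gauss{m+e}{e}, \qquad \kappa_i=q^{i^2}\gauss{m}{i}.
\end{equation}
Its eigenvalues, in decreasing order, are
\begin{equation}\label{eigenvalues}
	\theta_j^e=q^{j+1}[e-j][m-j]-[j]=q[e][m]-[j][m+e+1-j] \quad (0\leqslant j\leqslant e),
\end{equation}
and this ordering is $Q$-polynomial \cite[\S\S 9.1, 9.3]{BCN1989}.
Let $V_j^e$ be the real eigenspace for $\theta_j^e$.

The \emph{star} with \emph{centre} $Z$ is the set of vertices containing the subspace $Z$.
If $\dim Z=e-u$, then passing to the quotient by $Z$ identifies the star isometrically with $\Gamma^u$.
By \cite{Delsarte1976} we have

\begin{note}\label{span}
For $0\leqslant j\leqslant e$, the characteristic vectors of the stars with $j$-dimensional centre span $V_0^e+V_1^e+\dots+V_j^e$.
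\end{note}

Given a function $g:\{0,1,\dots,d\}\rightarrow\mathbb{R}$, let $\lambda_j^e(g)$ be the eigenvalue on $V_j^e$ of the matrix $\bigl(g(\partial(x,y))\bigr)_{x,y}$ indexed by the vertices of $\Gamma^e$.
In particular, $\lambda_0^e(g)=\sum_{i=0}^e\gauss{e}{i}\kappa_ig(i)$ is its row sum.
By $q$-binomial inversion,
\begin{equation}\label{inversion}
	\kappa_ig(i)=\sum_{e=0}^i(-1)^{i-e}q^{\binom{i-e}{2}}\gauss{i}{e}\lambda_0^e(g) \quad (0\leqslant i\leqslant d).
\end{equation}
Hence the row sums $\lambda_0^0(g),\dots,\lambda_0^d(g)$ may be prescribed arbitrarily, and they determine $g$.

\begin{conv}\label{Gamma}
$\Gamma$ denotes any distance-regular graph with the same intersection array as $\Gamma^d$.
We write $X$ for its vertex set and $V_0,V_1,\dots,V_d$ for its eigenspaces, in decreasing order of the eigenvalues.
\end{conv}

The eigenvalues of the distance matrices depend only on the intersection array.
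Hence the matrix $\bigl(g(\partial(x,y))\bigr)_{x,y\in X}$ acts on $V_j$ as the scalar $\lambda_j^d(g)$.

Let $S$ be a nonempty subset of $X$ with characteristic vector $\hat{S}$.
The \emph{width} $w(S)$ is the largest distance between two elements of $S$.
The \emph{dual width} $w^*(S)$ is the least $j$ such that $\hat{S}\in V_0+V_1+\dots+V_j$.

\begin{thm}[{\cite[\S 5]{BGKM2003}}]\label{fundamental}
Every nonempty subset $S$ of $X$ satisfies $w(S)+w^*(S)\geqslant d$.
\end{thm}

When equality holds, $S$ is a \emph{descendent} of $\Gamma$.
For instance, by \eqref{span} a star of $\Gamma^d$ with $(d-w)$-dimensional centre is a descendent with width $w$.

\section{Restriction to a descendent}\label{sec: restriction}

The first step in the next proof is the case $w^*=1$ of an observation of Hosoya and Suzuki \cite{HS2007}, on which \cite{Tanaka2011} is built; see \cite[(4.1)]{Tanaka2011}.

\begin{prop}\label{restriction}
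Let $2\leqslant e\leqslant d$ and $0\leqslant j\leqslant e-1$.
Then for every function $g$ we have
\begin{equation*}
	\lambda_j^{e-1}(g)=p\,\lambda_j^e(g)+(1-p)\,\lambda_{j+1}^e(g),
\end{equation*}
where
\begin{equation*}
	p=\frac{[e-j]}{[m+e-2j]}, \qquad 1-p=\frac{q^{e-j}[m-j]}{[m+e-2j]}.
\end{equation*}
\end{prop}

\begin{proof}
Identify $\Gamma^{e-1}$ with a star $Y$ of $\Gamma^e$ whose centre is one-dimensional.
Take a unit vector $v\in V_j^{e-1}$ and extend it by zeros.
A star of $\Gamma^{e-1}$ with $j$-dimensional centre is a star of $\Gamma^e$ with $(j+1)$-dimensional centre, so $v\in V_0^e+\dots+V_{j+1}^e$ by \eqref{span}.
A star of $\Gamma^e$ with $(j-1)$-dimensional centre meets $Y$ in a star of $\Gamma^{e-1}$ whose centre has dimension at most $j-1$, so $v$ is orthogonal to $V_0^e+\dots+V_{j-1}^e$.
Hence $v\in V_j^e+V_{j+1}^e$.

Let $p$ be the squared norm of the component of $v$ in $V_j^e$.
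Since $Y$ is isometrically embedded, evaluating $\sum_{x,y}v_xv_yg(\partial(x,y))$ in the two graphs gives the asserted relation for every $g$.
To find $p$, apply the relation to the adjacency matrix.
By \eqref{eigenvalues} we have $\theta_j^e-\theta_j^{e-1}=q^e[m-j]$ and $\theta_j^e-\theta_{j+1}^e=q^j[m+e-2j]$, and $1-p$ is the quotient of these two numbers.
\end{proof}

For $j=0$ we have $p=N_{e-1}/N_e$, so that \eqref{restriction} takes the form
\begin{equation}\label{restriction 0}
	\frac{\lambda_0^{e-1}(g)-\lambda_1^e(g)}{N_{e-1}}=\frac{\lambda_0^e(g)-\lambda_1^e(g)}{N_e} \quad (2\leqslant e\leqslant d).
\end{equation}

For $0\leqslant r\leqslant d$, define $\beta_r(i)$ to be $1$ if $i\leqslant r$ and $0$ otherwise.
Let $b_r(e)=\lambda_0^e(\beta_r)$, which is the size of a ball of radius $r$ in $\Gamma^e$.
Set
\begin{equation}\label{Lambda}
	\Lambda_{r,u}=q^{r(r+1)}\gauss{m-1}{r}\gauss{u}{r} \quad (1\leqslant r\leqslant d-1,\ 0\leqslant u\leqslant d-1).
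\end{equation}

\begin{note}\label{ball eigenvalue}
For $1\leqslant r,u\leqslant d-1$ we have $\lambda_1^{u+1}(\beta_r)=\Lambda_{r,u}$.
\end{note}

\begin{proof}
Let $Y$ be the star of $\Gamma^{u+1}$ with one-dimensional centre $P$, and pick adjacent vertices $x\in Y$ and $z\not\in Y$.
Since $\hat{Y}\in V_0^{u+1}+V_1^{u+1}$, the matrix of $\beta_r$ maps $\hat{Y}$ to $\lambda_1^{u+1}(\beta_r)\hat{Y}$ plus a constant vector.
Comparing the entries at $x$ and $z$, we obtain
\begin{equation*}
	\lambda_1^{u+1}(\beta_r)=|\{y\in Y:\partial(x,y)\leqslant r\}|-|\{y\in Y:\partial(z,y)\leqslant r\}|.
\end{equation*}
Let bars denote images modulo $P$.
In the quotient space, which has dimension $m+u$, the $u$-dimensional subspace $\bar{x}$ is a hyperplane of $\bar{z}$.
For $y\in Y$ we have $\partial(x,y)=u-\dim(\bar{x}\cap\bar{y})$ and $\partial(z,y)=u+1-\dim(\bar{z}\cap\bar{y})$.
Thus $\partial(z,y)=\partial(x,y)+1$ if $\bar{z}\cap\bar{y}=\bar{x}\cap\bar{y}$, and $\partial(z,y)=\partial(x,y)$ otherwise.

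The difference above therefore counts the $\bar{y}$ for which $\bar{z}\cap\bar{y}$ is a $(u-r)$-dimensional subspace of $\bar{x}$.
There are $\gauss{u}{r}$ choices for this subspace.
Modulo it, $\bar{y}$ is an $r$-dimensional subspace of an $(m+r)$-dimensional space which meets a given $(r+1)$-dimensional subspace trivially.
There are $q^{r(r+1)}\gauss{m-1}{r}$ of these.
\end{proof}

\section{Formal Steiner systems}\label{sec: Steiner}

For $1\leqslant u\leqslant d-1$, let $\sigma_u$ be the function with row sums
\begin{equation}\label{sigma}
	\lambda_0^e(\sigma_u)=\max\{1,N_e/N_u\} \quad (0\leqslant e\leqslant d),
\end{equation}
and let $D_u=\bigl(\sigma_u(\partial(x,y))\bigr)_{x,y\in X}$.
If a Steiner system with $d$-dimensional blocks and strength $d-u$ exists, then $\sigma_u(i)$ is the proportion of blocks among the vertices at distance $i$ from a block.
This explains the definition, but no such system is needed below.

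\begin{prop}\label{entries}
We have $\sigma_u(0)=1$, $\sigma_u(i)=0$ for $1\leqslant i\leqslant u$, and $\sigma_u(i)>0$ for $u<i\leqslant d$.
\end{prop}

\begin{proof}
Put $h(e)=N_e/N_u-1$.
The function $\beta_0$ has all row sums equal to $1$.
Applying \eqref{inversion} to $\sigma_u-\beta_0$, we find $\sigma_u(i)=\beta_0(i)$ for $i\leqslant u$, and
\begin{equation*}
	\kappa_i\sigma_u(i)=\sum_{e=u+1}^i(-1)^{i-e}t_e \quad (u<i\leqslant d), \qquad \text{where} \quad t_e=q^{\binom{i-e}{2}}\gauss{i}{e}h(e)>0.
\end{equation*}
For $u+2\leqslant e\leqslant i$ we have $h(e-1)/h(e)<N_{e-1}/N_e=[e]/[m+e]$, and hence
\begin{equation*}
	\frac{t_{e-1}}{t_e}=\frac{q^{i-e}[e]}{[i-e+1]}\cdot\frac{h(e-1)}{h(e)}<\frac{[e]^2}{[m+e]}\leqslant 1.
\end{equation*}
The last inequality holds for $q>1$ because $[e]^2\leqslant[2e]$ and $e\leqslant m$.
It holds for $q=1$ because $m\geqslant d(d-1)$.
Thus the $t_e$ are strictly increasing, and the alternating sum is positive.
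\end{proof}

\begin{prop}\label{spectrum}
We have $\lambda_j^d(\sigma_u)=0$ for $1\leqslant j\leqslant d-u$, and $0<\lambda_j^d(\sigma_u)<2$ for $d-u<j\leqslant d$.
\end{prop}

\begin{proof}
Abbreviate $\lambda_j^e=\lambda_j^e(\sigma_u)$.
By \eqref{restriction 0} and \eqref{sigma}, $\lambda_1^e=0$ whenever $e>u$.
By \eqref{restriction}, if $\lambda_j^{e-1}$ and $\lambda_j^e$ vanish then so does $\lambda_{j+1}^e$.
Induction on $j$ now gives $\lambda_j^e=0$ for $1\leqslant j\leqslant e-u$.

For the remaining eigenvalues, put $\delta_e(\rho)=\lambda_{e-\rho}^e-1$ for $0\leqslant\rho\leqslant u\leqslant e\leqslant d$.
By \eqref{entries}, $\sigma_u$ gives the identity matrix on $\Gamma^u$, so $\delta_u(\rho)=0$.
By the first part, $\delta_e(u)=-1$ for $e>u$.
It therefore suffices to prove the following, and to use it for $\rho=u,u-1,\dots,1$ in turn:
if $|\delta_e(\rho)|\leqslant 1$ for all $e$, then $|\delta_e(\rho-1)|<1$ for all $e$.

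Let $u<e\leqslant d$.
By \eqref{restriction} with $j=e-\rho$,
\begin{equation*}
	\delta_{e-1}(\rho-1)=p_e\,\delta_e(\rho)+(1-p_e)\,\delta_e(\rho-1), \qquad 1-p_e=\frac{q^{\rho}[m-e+\rho]}{[m-e+2\rho]}.
\end{equation*}
Since $|\delta_e(\rho)|\leqslant 1$, this yields
\begin{equation*}
	1+|\delta_e(\rho-1)|\leqslant\frac{1+|\delta_{e-1}(\rho-1)|}{1-p_e}.
\end{equation*}
Hence $1+|\delta_e(\rho-1)|\leqslant\Pi:=\prod_{l=u+1}^d(1-p_l)^{-1}$ for all $e$, and we need $\Pi<2$.

Suppose $q>1$.
Then $\Pi$ consists of finitely many of the factors of the telescoping product
\begin{equation*}
	\prod_{a=0}^{\infty}\frac{1-q^{-a-2\rho}}{1-q^{-a-\rho}}=\prod_{i=\rho}^{2\rho-1}\frac{1}{1-q^{-i}},
\end{equation*}
and each factor on the left exceeds $1$.
The right-hand side is $q/(q-1)\leqslant 2$ if $\rho=1$, and is at most $\bigl(1-\sum_{i\geqslant 2}2^{-i}\bigr)^{-1}=2$ if $\rho\geqslant 2$.
Hence $\Pi<2$.

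Suppose $q=1$.
Then $m-l+\rho\geqslant(d-1)^2$ by \eqref{convention}, so that $(1-p_l)^{-1}\leqslant 1+u/(d-1)^2$.
Since $d\geqslant 3$, we obtain $\Pi\leqslant\exp\bigl(u(d-u)/(d-1)^2\bigr)\leqslant\exp(9/16)<2$.
\end{proof}

For $1\leqslant r,u\leqslant d-1$ define
\begin{equation}\label{coefficients}
	c_{r,u}=\Lambda_{r,u}-\Lambda_{r,u-1}=q^{r^2+u}\gauss{m-1}{r}\gauss{u-1}{r-1}.
\end{equation}
Observe that $c_{r,u}>0$ if $u\geqslant r$, and $c_{r,u}=0$ otherwise.
Let $B_r=\bigl(\beta_r(\partial(x,y))\bigr)_{x,y\in X}$, and let $J$ be the all ones matrix.
The following identity is the heart of the paper.

\begin{thm}\label{decomposition}
For $1\leqslant r\leqslant d-1$ we have
\begin{equation*}
	J-B_r=\sum_{u=r}^{d-1}c_{r,u}(D_u-I).
\end{equation*}
\end{thm}

\begin{proof}
We must show that the functions $1-\beta_r$ and $\sum_uc_{r,u}(\sigma_u-\beta_0)$ coincide.
By \eqref{inversion}, it is enough to compare their row sums.
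Put $F(e)=N_e-b_r(e)$.
In view of \eqref{sigma}, the assertion is then
\begin{equation}\label{row sums}
	F(e)=\sum_{u=1}^{e-1}c_{r,u}\left(\frac{N_e}{N_u}-1\right) \quad (0\leqslant e\leqslant d).
\end{equation}
Both sides vanish for $e\leqslant 1$.
For $e\geqslant 1$ we have $\sum_{u=1}^{e-1}c_{r,u}=\Lambda_{r,e-1}$, so \eqref{row sums} says that
\begin{equation*}
	\frac{F(e)+\Lambda_{r,e-1}}{N_e}=\sum_{u=1}^{e-1}\frac{c_{r,u}}{N_u}.
\end{equation*}
Now let $1\leqslant e\leqslant d-1$.
By \eqref{ball eigenvalue} we have $\lambda_1^{e+1}(1-\beta_r)=-\Lambda_{r,e}$.
Hence \eqref{restriction 0} gives
\begin{equation*}
	\frac{F(e+1)+\Lambda_{r,e}}{N_{e+1}}=\frac{F(e)+\Lambda_{r,e}}{N_e}=\frac{F(e)+\Lambda_{r,e-1}}{N_e}+\frac{c_{r,e}}{N_e},
\end{equation*}
and \eqref{row sums} follows by induction on $e$.
\end{proof}

\begin{exam}
Let $\Gamma=J(9,3)$.
The values at $0,1,2,3$ are $1,0,\frac{1}{5},\frac{1}{10}$ for $\sigma_1$, and $1,0,0,\frac{1}{10}$ for $\sigma_2$.
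They come from the affine plane of order $3$ and from one of its parallel classes, respectively.
Here \eqref{decomposition} reads $J-B_1=5(D_1-I)+5(D_2-I)$ and $J-B_2=10(D_2-I)$.
\end{exam}

\section{Isoperimetric inequalities}\label{sec: inequalities}

In this section $\Gamma$ is as in \eqref{Gamma}, and $1\leqslant r\leqslant d-1$.
For real $M$ with $1\leqslant M\leqslant N_d$, define
\begin{equation}\label{L}
	L_r(M)=M-\sum_{u=r}^{d-1}c_{r,u}\max\left\{0,\frac{M}{N_u}-1\right\}.
\end{equation}
This function is concave, and it is linear on each interval $[N_e,N_{e+1}]$.
By \eqref{row sums} we have $L_r(N_e)=b_r(e)$.
Thus $L_r$ is the function described in the introduction, and it is strictly increasing because $b_r(e)$ is.

Let $f,g\in\mathbb{R}^X$ be nonzero vectors with nonnegative entries.
We write $|f|$ for the sum of the entries of $f$ and $\|f\|$ for its Euclidean norm, and we set
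\begin{equation*}
	M(f,g)=\frac{|f|\,|g|}{\|f\|\,\|g\|}.
\end{equation*}
Note that $1\leqslant M(f,g)\leqslant N_d$.
Each $D_u$ gives two lower bounds, one governed by the width and the other by the dual width.

\begin{note}\label{two bounds}
Let $1\leqslant u\leqslant d-1$.
Then the following hold.
\begin{enumerate}[\upshape(i)]
\setlength{\itemsep}{0cm}
\item $f^{\tr}(D_u-I)g\geqslant 0$, with equality if and only if $\partial(x,y)\leqslant u$ whenever $f_xg_y\ne 0$.
\item $f^{\tr}(D_u-I)g\geqslant\|f\|\,\|g\|\bigl(M(f,g)/N_u-1\bigr)$, with equality if and only if $f$ and $g$ are proportional and lie in $V_0+V_1+\dots+V_{d-u}$.
\end{enumerate}
\end{note}

\begin{proof}
(i) is immediate from \eqref{entries}.
For (ii), put $R=I-D_u+N_u^{-1}J$.
By \eqref{sigma} and \eqref{spectrum}, $R$ is the identity on $V_0+\dots+V_{d-u}$, and its other eigenvalues lie strictly between $-1$ and $1$.
Hence $f^{\tr}Rg\leqslant\|f\|\,\|Rg\|\leqslant\|f\|\,\|g\|$, with equality throughout precisely in the stated case.
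Since $f^{\tr}(D_u-I)g=|f|\,|g|/N_u-f^{\tr}Rg$, the result follows.
\end{proof}

\begin{prop}\label{functional}
We have $f^{\tr}B_rg\leqslant\|f\|\,\|g\|\,L_r\bigl(M(f,g)\bigr)$.
Equality holds if and only if, for every $u$ with $r\leqslant u\leqslant d-1$, the larger of the two bounds in \eqref{two bounds} is attained.
\end{prop}

\begin{proof}
By \eqref{decomposition},
\begin{equation*}
	f^{\tr}B_rg=\|f\|\,\|g\|\,M(f,g)-\sum_{u=r}^{d-1}c_{r,u}\,f^{\tr}(D_u-I)g.
\end{equation*}
All the coefficients $c_{r,u}$ in this sum are positive.
Apply \eqref{two bounds} to each term and compare with \eqref{L}.
\end{proof}

If $Y$ is a descendent with width $w$, where $1\leqslant w\leqslant d-1$, then $f=g=\hat{Y}$ attains both bounds in \eqref{two bounds} for $u=w$.
Hence $|Y|=N_w$.
For nonempty subsets $S,T$ of $X$, let
\begin{equation*}
	e_r(S,T)=|\{(x,y)\in S\times T:\partial(x,y)\leqslant r\}|.
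\end{equation*}

\begin{thm}\label{main}
Let $S,T$ be nonempty subsets of $X$, and put $M=\sqrt{|S|\,|T|}$.
Then
\begin{equation*}
	e_r(S,T)\leqslant M\,L_r(M).
\end{equation*}
Moreover, the following hold for $r\leqslant w\leqslant d-1$.
\begin{enumerate}[\upshape(i)]
\setlength{\itemsep}{0cm}
\item If $M=N_w$, then equality holds precisely when $S=T$ and $S$ is a descendent with width $w$.
\item If $N_w<M<N_{w+1}$, then equality holds precisely when $S=T$, $w(S)\leqslant w+1$ and $w^*(S)\leqslant d-w$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $f=\hat{S}$ and $g=\hat{T}$ in \eqref{functional}.
Then $\|f\|\,\|g\|=M(f,g)=M$, and the inequality follows.

Suppose $N_w\leqslant M<N_{w+1}$.
The larger bound in \eqref{two bounds} is (ii) for $u\leqslant w$, and (i) for $u>w$.
The bound (ii) is attained for all $u$ with $r\leqslant u\leqslant w$ if and only if $S=T$ and $w^*(S)\leqslant d-w$.
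Given that $S=T$, the bound (i) is attained for all $u$ with $w<u\leqslant d-1$ if and only if $w(S)\leqslant w+1$.
This proves (ii).

If $M=N_w$, then the two bounds coincide for $u=w$.
Equality then forces $w(S)\leqslant w$ as well as $w^*(S)\leqslant d-w$.
By \eqref{fundamental}, $S$ is a descendent with width $w$.
Conversely, such a descendent satisfies all of the above conditions.
\end{proof}

The same bound holds for the spectral radius.
This is in contrast with the $d$-cube, where Hamming balls can have a much larger spectral radius than subcubes of comparable size; see \cite{BLL2018}.

\begin{thm}\label{spectral}
Let $S$ be a nonempty subset of $X$.
Then the largest eigenvalue of the principal submatrix of $B_r$ indexed by $S$ is at most $L_r(|S|)$.
If $r\leqslant w\leqslant d-1$ and $|S|\leqslant N_w$, then this eigenvalue is at most $b_r(w)$, with equality precisely when $S$ is a descendent with width $w$.
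\end{thm}

\begin{proof}
By the Perron--Frobenius theorem, the eigenvalue equals $f^{\tr}B_rf$ for a nonnegative unit vector $f$ supported on $S$.
By the Cauchy--Schwarz inequality, $M(f,f)\leqslant|S|$.
Since $L_r$ is increasing, both bounds follow from \eqref{functional}.

Suppose $|S|\leqslant N_w$ and the eigenvalue is $b_r(w)$.
Since $L_r$ is strictly increasing, we have $M(f,f)=|S|=N_w$.
Thus $f$ is a multiple of $\hat{S}$, and $S$ is a descendent with width $w$ by \eqref{main}(i).
Conversely, for such a descendent the vector $\hat{S}$ has Rayleigh quotient $b_r(w)$, again by \eqref{main}(i).
\end{proof}

Since the optimal sets do not depend on $r$, they are optimal for every attractive potential.

\begin{thm}\label{potentials}
Let $1\leqslant w\leqslant d-1$, and let $S$ be a subset of $X$ with $|S|=N_w$.
If $\varphi:\{0,1,\dots,d\}\rightarrow\mathbb{R}$ is nonincreasing, then
\begin{equation*}
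	\sum_{x,y\in S}\varphi(\partial(x,y))\leqslant N_w\sum_{i=0}^w\gauss{w}{i}\kappa_i\,\varphi(i).
\end{equation*}
Every descendent with width $w$ attains this bound.
If $\varphi(1)>\varphi(w+1)$, then no other subset does.
\end{thm}

\begin{proof}
Write $\varphi=\varphi(d)+\sum_{l=0}^{d-1}(\varphi(l)-\varphi(l+1))\beta_l$.
The constant term and the term with $l=0$ contribute amounts which depend only on $|S|$.
For $l\geqslant 1$ we have $e_l(S,S)\leqslant N_wb_l(w)$ by \eqref{main}, and summing gives the bound.
A descendent with width $w$ attains equality for $l\leqslant w$ by \eqref{main}(i), and trivially for $l>w$.
If $\varphi(1)>\varphi(w+1)$, then some $l$ with $1\leqslant l\leqslant w$ has a positive coefficient, and \eqref{main}(i) applies.
\end{proof}

\section{Optimal subsets}\label{sec: optimal subsets}

We now combine \S \ref{sec: inequalities} with the known classifications of descendents.

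\begin{conv}
In this section $1\leqslant w\leqslant d-1$, and $S$ is a nonempty set of vertices.
\end{conv}

\subsection*{Grassmann graphs}

Let $q$ be a prime power and $\Gamma=J_q(n,d)$, where $n\geqslant 2d$.
By \cite[Theorem 1]{Tanaka2006}, the descendents with width $w$ are the stars with $(d-w)$-dimensional centre and, if $n=2d$, also the sets of all $d$-dimensional subspaces of a $(d+w)$-dimensional subspace.
Note that $B_1-I$ is the adjacency matrix and $b_1(w)=1+q[w][m]$.
The average valency of a graph is at most its spectral radius, and descendents attain \eqref{main}.
Hence \eqref{spectral} gives

\begin{thm}\label{Grassmann}
Suppose $|S|\leqslant\gauss{n-d+w}{w}$.
Then the subgraph of $J_q(n,d)$ induced on $S$ has average valency and spectral radius at most $q[w][n-d]$.
Either of them equals $q[w][n-d]$ precisely when one of the following holds:
(i) $S=\{x\in X:Z\subseteq x\}$ for some subspace $Z$ with $\dim Z=d-w$;
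(ii) $n=2d$ and $S=\{x\in X:x\subseteq Z\}$ for some subspace $Z$ with $\dim Z=d+w$.
\end{thm}

The valency of $\Gamma$ is $q[d][n-d]$.
Thus the least edge expansion among the subsets of size at most $N_w$ is exactly $1-[w]/[d]$.

\begin{exam}
Take $r=w$ in \eqref{main} and keep only the term $u=w$ in \eqref{L}.
We find that the number of ordered pairs $(x,y)\in S\times S$ with $\dim(x\cap y)<d-w$ is at least
\begin{equation*}
	q^{w(w+1)}\gauss{n-d-1}{w}\,|S|\left(\frac{|S|}{N_w}-1\right).
\end{equation*}
This is a supersaturation form of the theorem of Frankl and Wilson \cite{FW1986}.
\end{exam}

\begin{exam}
Let $1\leqslant j\leqslant d-1$ and $\varphi(i)=\gauss{d-i}{j}$.
Then the sum in \eqref{potentials} equals $\sum_Z|\{x\in S:Z\subseteq x\}|^2$, where $Z$ runs over the $j$-dimensional subspaces.
Since $\varphi(1)>\varphi(2)$, the descendents with width $w$ are the only subsets of size $N_w$ which maximize this sum of squares.
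Results of this kind for intersecting families are given in \cite{BCZ2026}.
Here no intersection condition is imposed.
\end{exam}

\subsection*{Twisted Grassmann graphs}

Let $H$ be a hyperplane of $\mathbb{F}_q^{2d+1}$.
The vertices of the twisted Grassmann graph $\tilde{J}_q(2d+1,d)$ are the $(d+1)$-dimensional subspaces not contained in $H$ and the $(d-1)$-dimensional subspaces of $H$.
This graph has the intersection array of $J_q(2d+1,d)$ \cite{DK2005}, so \S \ref{sec: inequalities} applies with $m=d+1$.
Its descendents with width $w$ are determined in \cite[(8.20)]{Tanaka2011}, and they are the sets in the following statement.

\begin{thm}\label{twisted}
Suppose $|S|\leqslant\gauss{d+w+1}{w}$.
Then the subgraph of $\tilde{J}_q(2d+1,d)$ induced on $S$ has average valency and spectral radius at most $q[w][d+1]$.
Either of them equals $q[w][d+1]$ precisely when $S$ consists of the $(d-1)$-dimensional subspaces of $H$ which contain a fixed subspace of dimension $d-w-1$.
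\end{thm}

\subsection*{Johnson graphs}

Let $q=1$ and $\Gamma=J(n,d)$, where $n\geqslant d^2$.
Since $n>2d$, the descendents are the stars \cite[Theorem 8]{BGKM2003}.
Put $t=d-w$.
From \eqref{main} we obtain the following solution of the problem of Kleitman and West at the sizes of the stars.

\begin{thm}\label{Johnson}
Let $n\geqslant d^2$, $1\leqslant t\leqslant d-1$ and $1\leqslant r\leqslant d-t$.
Among all families of $\binom{n-t}{d-t}$ subsets of size $d$ of an $n$-set, the number of pairs meeting in at least $d-r$ elements is maximized precisely by the families of all $d$-subsets containing a fixed $t$-subset.
\end{thm}

\begin{rem}
The hypothesis $n\geqslant d^2$ has the right order of magnitude.
Consider the family of $d$-subsets meeting a fixed $(t+2)$-subset in at least $t+1$ elements.
It has width at most $d-t$, and it is larger than the star when $2d\leqslant n<(t+1)(d-t+1)$; cf.~\cite{Wilson1984}.
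It then violates \eqref{intro} for $r=d-t$.
Taking $t=\lfloor d/2\rfloor$, we see that \eqref{intro} fails for some $r$ whenever $2d\leqslant n<\lfloor(d+2)^2/4\rfloor$.
\end{rem}

\subsection*{Subsets of other sizes}

Let $\Gamma=\Gamma^d$, with $q$ as in \eqref{convention}.
Let $\mu_r(N)$ be the maximum of $e_r(S,S)/N$ over all subsets $S$ of size $N$.

\begin{prop}\label{factor three}
For $1\leqslant r\leqslant d-1$ and $1\leqslant N\leqslant N_d$ we have
\begin{equation*}
	\tfrac{1}{3}L_r(N)\leqslant\mu_r(N)\leqslant L_r(N).
\end{equation*}
\end{prop}

\begin{proof}
The upper bound is \eqref{main}.
Choose $e$ with $N_e\leqslant N\leqslant N_{e+1}$, and fix a star $Y$ with width $e+1$.
By linear interpolation,
\begin{equation*}
	L_r(N)\leqslant b_r(e)+b_r(e+1)\frac{N}{N_{e+1}}.
\end{equation*}
For a uniformly random $N$-subset $S$ of $Y$, the expected value of $e_r(S,S)/N$ is
\begin{equation*}
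	1+\frac{(N-1)(b_r(e+1)-1)}{N_{e+1}-1}\geqslant b_r(e+1)\frac{N}{N_{e+1}}.
\end{equation*}
Hence the second term in the bound for $L_r(N)$ is at most $\mu_r(N)$.

Next, $Y$ is covered by stars with width $e$.
Take their union one star at a time, stopping at the last union $U$ with $|U|\leqslant N$.
Then $|U|\geqslant N_e$ and $|U|>N-N_e$, so that $|U|\geqslant N/2$.
Each element of $U$ is within distance $r$ of at least $b_r(e)$ elements of $U$.
Enlarging $U$ arbitrarily to an $N$-subset, we find $b_r(e)\leqslant 2\mu_r(N)$.
\end{proof}

The upper bound is also attained at some sizes other than the $N_w$.
Identify a star $Y$ of width $w+1$ with $\Gamma^{w+1}$, and let $S\subseteq Y$ have dual width one in $\Gamma^{w+1}$.
Then $w(S)\leqslant w+1$, and $w^*(S)\leqslant d-w$ by \eqref{span}.
By \eqref{two bounds} with $u=w$, we have $N_w\leqslant|S|$.
Hence $S$ attains \eqref{intro} for every $r\leqslant w$, by \eqref{main} and \eqref{fundamental}.

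\subsection*{Summary and remarks}

The table lists the optimal subsets of this kind which come from a one-dimensional subspace $P$ and a hyperplane $H\not\supseteq P$ of the space underlying $\Gamma^{w+1}$.
They have dual width one by \eqref{span}, since a vertex of $\Gamma^{w+1}$ contains either $0$ or $q^w$ one-dimensional subspaces outside $H$, according as it lies in $H$ or not.
We put $K=\gauss{m+w}{w+1}$.
For each size $N$ in the table and each $r\leqslant w$, we have $\mu_r(N)=L_r(N)$.
When $q=1$, only the first two rows give further information.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lc}
\hline
\multicolumn{1}{c}{Vertices $x$ of $\Gamma^{w+1}$ in $S$} & $|S|$ \\
\hline
$P\subseteq x$ & $N_w$ \\
$x\subseteq H$ & $K$ \\
$P\subseteq x$ or $x\subseteq H$ & $N_w+K$ \\
$P\not\subseteq x$ and $x\not\subseteq H$ & $(q^{w+1}-1)K$ \\
$P\not\subseteq x$ & $q^{w+1}K$ \\
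$x\not\subseteq H$ & $q^mN_w$ \\
\hline
\end{tabular}
\end{center}

At the remaining sizes we know $\mu_r(N)$ only within the factor given by \eqref{factor three}.
An exact formula would have to be delicate.
By \eqref{main}(ii), for $N_{d-1}<N<N_d$ we have $\mu_r(N)=L_r(N)$ if and only if $\Gamma$ has a subset of size $N$ with dual width one.
These are the Cameron--Liebler sets, or Boolean degree one functions \cite{FI2019}, so such a formula would decide which sizes they can have.
It would also be of interest to know whether \eqref{Johnson} holds for $r=1$ and all $n\geqslant 2d$.

\end{document}
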